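\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{restated}{Theorem~\ref{thm:lower} (restated)}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Ts}{\mathcal{T}^{*}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Locate}{\textsc{Locate}}
\newcommand{\Extend}{\textsc{Extend}}

\title{Hierarchical Clustering Using an Asymptotically Optimal\\ Number of Ordinal Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hierarchical clustering of $n$ elements is a rooted binary tree with the elements as its leaves. An ordinal query names three elements and asks which two are closest in the tree. Emamjomeh-Zadeh and Kempe showed that $O(n\log(n/\delta))$ adaptive queries suffice to learn the tree with probability $1-\delta$ when each response is correct with probability $p>\frac12$ and adversarial otherwise. For correct responses, they asked where between $n\log_3 n$ and $n\log_2 n$ the optimal number of queries lies.

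We determine the leading constants in both models. Without noise, a deterministic algorithm learns every tree with at most $n\log_3 n+O(n\log^{6/7}n)$ queries. With noise, for every fixed $p\in(\frac12,1)$ and all $\delta\le\frac12$, the number of queries that is necessary and sufficient is
\[
(1\pm o(1))\left(\frac{n\ln n}{\ln 3+p\ln p+(1-p)\ln\frac{1-p}{2}}
+\frac{n\ln(n/\delta)}{(2p-1)\ln\frac{p}{1-p}}\right).
\]
Both leading constants can be attained in polynomial time.
\end{abstract}

\section{Introduction}\label{sec:intro}

Species, words and documents are commonly organized into nested groups, and the information needed to find these groups often has to come from people or from experiments. Such sources are better at comparing similarities than at measuring them. This motivates \emph{ordinal queries}, in which the source sees three elements and reports the two that belong together. Every query has a cost, so we would like to know how many are really needed.

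We study this question in the model of Emamjomeh-Zadeh and Kempe~\cite{EK}. There is an unknown rooted binary tree $\Ts$ on $n$ labeled leaves. The correct response to a query is the pair with the lowest common ancestor, and the goal is to recover $\Ts$ exactly. In the \emph{noisy model}, each response is correct independently with probability $p>\frac12$ and is otherwise chosen by an adversary.

Without noise, inserting the elements one by one with binary search takes at most $n\log_2 n$ queries~\cite{PT,KLW,EK}. A query has three possible responses, so counting trees gives a lower bound of only $n\log_3 n-O(n)$. The first open problem in~\cite{EK} is whether the constant in the upper bound can be improved. With noise, the main theorem of~\cite{EK} is that $O(n\log(n/\delta))$ queries suffice for error probability $\delta$.

One-by-one insertion cannot close the gap. Suppose that every internal node of the tree built so far has a leaf as a child. Then one of the three responses to any query involving the new element singles out just one position, and the insertion takes $\log_2 n-O(1)$ queries in the worst case. To do better, an algorithm has to query several elements of unknown position together.

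\subsection*{Our Results and Techniques}

Our first result (Theorem~\ref{thm:clean}) is that the counting bound has the right constant. Without noise, a deterministic algorithm learns $\Ts$ with at most
\[
n\log_3 n+O(n\log^{6/7}n)
\]
queries in the worst case. Our second result gives the sharp form of the main theorem of~\cite{EK}. Define
\begin{equation}\label{eq:constants}
C_p=\ln 3+p\ln p+(1-p)\ln\frac{1-p}{2},\qquad
D_p=(2p-1)\ln\frac{p}{1-p},
\end{equation}
\[
B(n,\delta)=\frac{n\ln n}{C_p}+\frac{n\ln(n/\delta)}{D_p}.
\]
For fixed $p\in(\frac12,1)$, and uniformly over $0<\delta\le\frac12$, a budget of $(1\pm o(1))B(n,\delta)$ queries is sufficient and necessary (Theorems~\ref{thm:noisy} and~\ref{thm:lower}). If only the expected number of queries matters, the optimum is $(1\pm o(1))(1-\delta)B(n,\delta)$. The first term of $B$ pays for finding the rough position of each element, at the capacity $C_p$ of a ternary symmetric channel. The second pays for verifying each edge of the tree.

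Both algorithms rest on a procedure that locates a large batch of elements in a small known tree (Section~\ref{sec:batch}). It keeps a probability distribution over the joint positions of the batch. We show that for \emph{every} such distribution, some three elements form a query whose three responses are almost equally likely. This query yields almost $\log_2 3$ bits, unless two of its elements share a position. A second, cheap search limits the number of these ties.

In Section~\ref{sec:clean}, we apply the procedure recursively to learn the whole tree without noise. In Section~\ref{sec:noisy}, we use it to distribute the elements into small buckets, which are then learned and verified separately.

\subsection*{Related Work}

Learning a tree from triples goes back to Pearl and Tarsi~\cite{PT} and to Kannan, Lawler and Warnow~\cite{KLW}. Brodal et al.~\cite{BFPO} use $n(\log_2 n+O(1))$ queries and $O(n\log n)$ time, and they also treat trees of higher degree. Brown and Truszkowski~\cite{BT} give a noise-tolerant algorithm with $O(n\log n)$ quartet queries, and Arvanitakis et al.~\cite{ACLM} recently carried the bound of~\cite{EK} over to quartets. We know of no earlier algorithm with a leading term below $n\log_2 n$.

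The closest precedent for our noisy bounds is the work of Gu and Xu~\cite{GX} on sorting with randomly flipped comparisons. For error probability $o(1)$, they show that the optimal constant is the sum of a capacity term and a verification term. We follow their outline in two places. Their algorithm sorts a sample, places the other elements roughly, and verifies within buckets. Their lower bound counts queries within and between small groups separately. However, they can reach capacity by running noisy binary search~\cite{BZ,BH} on one element at a time, which is not possible here. From that line of work we take multiplicative weight updates, and from Feige et al.~\cite{FRPU} the idea of a search that backtracks.

Balanced queries have a long history in sorting. Kahn and Saks~\cite{KS} conjectured that every wide partial order has a comparison with two almost equally likely outcomes. Koml\'os~\cite{Kom} proved a special case using a pigeonhole principle for random variables, and Aires~\cite{Aires} recently proved the conjecture. Our Lemma~\ref{lem:balanced} is in the spirit of Koml\'os's principle. Its proof is an entropy version of the splitting argument by which Malliaris and Shelah~\cite{MS} find ``excellent'' sets in stable graphs.

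\section{Definitions and Preliminaries}\label{sec:prelim}

Throughout, $p$ is fixed, and hidden constants may depend on it. We treat the noiseless model as the case $p=1$, with $C_1=\ln 3$. Note that $C_p>0$ for all $p\in(\frac12,1]$. Running times count arithmetic operations.

\subsection{Hierarchical Clusterings and Positions}

Let $\XX$ be the set of $n$ elements. For nonempty $Y\subseteq\XX$, the \emph{induced tree} $\Ts[Y]$ is the subtree spanned by $Y$, with all nodes that have one child contracted. For $x\notin Y$, the tree $\Ts[Y\cup\{x\}]$ arises from $\Ts[Y]$ by making $x$ the sibling of some node $v$. We call $v$ the \emph{position} of $x$ with respect to $Y$. We picture it as the edge above $v$, and we give the root such an edge as well. There are $2|Y|-1$ positions. Given $\Ts[Y]$, the position with respect to $Y$ determines the position with respect to every nonempty subset of $Y$.

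\begin{proposition}\label{prop:positions}
Let $\emptyset\ne Y\subseteq Z\subseteq\XX$. For each position $v$, let $Z_v$ be the set of elements of $Z\setminus Y$ at $v$, and let $a_v\in Y$ be a leaf in the subtree of $v$.
\begin{enumerate}
\item[(a)] If three elements have distinct positions, then these positions and $\Ts[Y]$ determine the correct response to their query.
\item[(b)] $\Ts[Z]$ is determined by $\Ts[Y]$ and the trees $\Ts[Z_v\cup\{a_v\}]$.
\item[(c)] Each $v$ has at most three \emph{anchors} in $Y$, including $a_v$, such that the position of an element with respect to the anchors determines whether it is at $v$.
\item[(d)] In any left-to-right drawing of $\Ts[Z]$, the set $Z_v$ is a union of at most two intervals of leaves. In particular, if $Y$ consists of every $b$-th leaf, starting with the first, then $|Z_v|\le 2(b-1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The edge above $v$ corresponds to a path in $\Ts[Z]$, and $Z_v$ consists of the leaves of the subtrees hanging off this path. This gives (a) and (b). The leaves hanging off to the left are consecutive, and so are those to the right, which gives (d). For (c), take a leaf below each child of $v$ (or $v$ itself if it is a leaf), and a leaf below the sibling of $v$ if there is one. The edge above $v$ is then also an edge of the tree induced by the anchors.
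\end{proof}

\subsection{Ordinal Queries}

We identify a response with the \emph{outsider}, the element that is not in the reported pair. In the noisy model, the adversary knows $\Ts$ and the history, and it may also choose to answer correctly. Our upper bounds use only that each response is correct with probability at least $p$, conditioned on the past.

For an internal node $w$ of $\Ts[Y]$, a query for $x$ with \emph{pivot} $w$ consists of $x$ and one leaf below each child of $w$. Its correct response tells in which of the three directions from $w$ the position of $x$ lies. The next lemma is the usual binary search in a tree.

\begin{lemma}\label{lem:pivots}
For a nonempty set $P$ of internal nodes, the responses for $x$ with all pivots in $P$ can be deduced from at most $1+\lfloor\log_2|P|\rfloor$ correctly answered pivot queries.
\end{lemma}

\begin{proof}
Choose a node $w$ whose removal leaves at most $|P|/2$ nodes of $P$ in each component. It cannot be a leaf. The response with pivot $w$ determines the responses for all pivots outside the indicated component. Recurse on the nodes of $P$ inside that component.
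\end{proof}

Taking $P$ to be all internal nodes gives a decision tree of depth at most $\lceil\log_2|Y|\rceil$ that finds the position of $x$. We fix one such decision tree and call it the \emph{search tree} of $\Ts[Y]$.

For tasks that contribute only lower-order terms, we use the following result.

\begin{theorem}[{\cite[Section 5]{EK}}]\label{thm:EK}
In the noisy model, let $0<\eta\le\frac12$. Given $\Ts[Y]$, the position of an element can be found with probability at least $1-\eta$ using at most $O(\log(|Y|/\eta))$ queries. The tree induced by any $b$ elements can be learned with probability at least $1-\eta$ using at most $O(b\log(b/\eta))$ queries. Both algorithms run in polynomial time.
\end{theorem}

\section{Locating a Batch of Elements}\label{sec:batch}

Let $s$ be an integer parameter, larger than a suitable constant. In the rest of the paper, we write
\[
k=2^{s^4-2},\qquad m=8k,\qquad
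N_0=(16s^3+9)\,4^{\lceil 162s^2\ln m\rceil},\qquad N=2sN_0=2^{O(s^6)}.
\]
Binary search in a tree with $2^{s^4}$ leaves spends $s^4$ queries per element. The following lemma does better for $N$ elements at once.

\begin{lemma}\label{lem:batch}
Given $\Ts[Y]$ with $|Y|\le 2^{s^4}$ and a set $X$ of $N$ elements outside $Y$, the deterministic algorithm \Locate{} outputs a position for each $x\in X$, with the following guarantees.
\begin{enumerate}
\item[(a)] Without noise, all positions are correct, and at most $(1+O(1/s))\,Ns^4\log_3 2$ queries are used.
\item[(b)] With noise, each position is correct with probability at least $1-s^{-2}$. The number of queries is always $O(Ns^5)$, and its expectation is at most $(1+O(\frac{\log s}{s}))\,Ns^4\ln 2/C_p$.
\end{enumerate}
The running time is polynomial in $m^N$.
\end{lemma}

\subsection{Finding a Balanced Query}

Let $V$ be the set of positions, so $|V|\le m$. A \emph{hypothesis} is a vector $\theta\in V^X$, and $\theta^*$ is the true one. For $c_1,c_2,c_3\in V$ and $o\in\{1,2,3\}$, define
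\[
W(o\mid c_1,c_2,c_3)=
\begin{cases}
1/3 & \text{if $c_1,c_2,c_3$ are not distinct,}\\
p & \text{if they are distinct and the $o$-th is the correct outsider,}\\
(1-p)/2 & \text{otherwise.}
\end{cases}
\]
This is well defined by Proposition~\ref{prop:positions}(a). The three values sum to $1$, and permuting the arguments permutes the values accordingly. Hence, if $c_1,c_2,c_3$ are independent and identically distributed, each value has expectation exactly $\frac13$.

Given a distribution $\mu$ on hypotheses, we call a triple $(x,y,z)$ \emph{balanced} if
\[
\E_{\theta\sim\mu}\,W(o\mid\theta_x,\theta_y,\theta_z)\le\frac{1+1/s}{3}\qquad\text{for } o=1,2,3.
\]

\begin{lemma}\label{lem:balanced}
Let $\mu$ be any distribution on $V^X$. Let $G$ be a graph of maximum degree at most $2s^3$ on a set $A\subseteq X$ with $|A|\ge N_0$. Then $A$ contains a balanced triple of distinct, pairwise nonadjacent elements.
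\end{lemma}

\begin{proof}
Let $\epsilon=1/(9s)$. For nonempty $U\subseteq A$, let $\nu_U^\theta$ be the distribution of $\theta_x$ for a uniformly random $x\in U$. Let $\Phi(U)\in[0,\ln m]$ be the expected entropy of $\nu^\theta_U$ for $\theta\sim\mu$. For a function $f:V^X\times V\to[0,1]$, write $f_x=\E_\mu f(\theta,\theta_x)$, and let $f_U$ be the average of $f_x$ over $x\in U$. Call $U$ \emph{stable} if for every such $f$, at most $|U|/4$ elements $x\in U$ have $f_x>f_U+\epsilon$.

We first find a large stable set. Suppose that $|U|\ge2$ and some $f$ shows that $U$ is not stable. Let $U'$ consist of $\lceil|U|/4\rceil$ elements with $f_x>f_U+\epsilon$, and let $U''=U\setminus U'$ and $\beta=|U'|/|U|$. Both parts have size at least $|U|/4$. Since $\nu_U^\theta=\beta\nu_{U'}^\theta+(1-\beta)\nu_{U''}^\theta$, we have
\begin{align*}
\Phi(U)-\beta\Phi(U')-(1-\beta)\Phi(U'')
&=\E_\mu\big[\beta\,\mathrm{KL}(\nu^\theta_{U'}\|\nu^\theta_U)+(1-\beta)\,\mathrm{KL}(\nu^\theta_{U''}\|\nu^\theta_U)\big]\\
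&\ge 2\beta\big(\E_\mu\, d_{\mathrm{TV}}(\nu^\theta_{U'},\nu^\theta_U)\big)^2
\;\ge\;2\beta(f_{U'}-f_U)^2\;\ge\;\epsilon^2/2,
\end{align*}
where the first inequality uses the inequalities of Pinsker and Jensen. So passing to one of the two parts lowers $\Phi$ by at least $\epsilon^2/2$. Starting from $A$, this can happen at most $2\ln m/\epsilon^2=162s^2\ln m$ times. We thus reach a stable set $U$ with $|U|\ge16s^3+9$.

Now let $F_o(x,y,z)=\E_\mu W(o\mid\theta_x,\theta_y,\theta_z)$ for $x,y,z\in U$, not necessarily distinct. Writing $U$ in place of an argument means averaging over that argument. For fixed $\theta$, averaging over all three gives independent samples from $\nu_U^\theta$, so $F_o(U,U,U)=\frac13$. We choose $z$, then $y$, then $x$ from $U$ so that for all three $o$,
\begin{align*}
F_o(U,U,z)&\le F_o(U,U,U)+\epsilon,\\
F_o(U,y,z)&\le F_o(U,U,z)+\epsilon,\\
F_o(x,y,z)&\le F_o(U,y,z)+\epsilon.
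\end{align*}
As a condition on the element $u$ being chosen, each inequality has the form $f_u\le f_U+\epsilon$. For example, the second uses $f(\theta,c)=\sum_{c'}\nu_U^\theta(c')W(o\mid c',c,\theta_z)$. So stability excludes at most $3|U|/4$ elements in each step. The earlier choices and their neighbors exclude at most $4s^3+2<|U|/4$ more. The choices are therefore possible, and $F_o(x,y,z)\le\frac13+3\epsilon$.
\end{proof}

\subsection{Keeping Ties Rare}

A query on $x,y,z\in X$ is \emph{tied} if $\theta^*_x,\theta^*_y,\theta^*_z$ are not distinct. Tied queries may be wasted, and we cannot recognize them when we ask them. Algorithm~\ref{alg:locate} therefore also runs a slow binary search for each element. The \emph{trace} of an element is the path that it has followed so far in the search tree of $\Ts[Y]$. It has length at most $s^4$, and it is \emph{complete} once it reaches a leaf of the search tree. Elements that were queried together cheaply catch up with each other's traces. As a result, elements involved in many ties complete their traces early and are removed.

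With noise, each pivot query in lines~\ref{line:deduce}, \ref{line:advance} and~\ref{line:finish} is replaced by a majority vote over $O(\log s)$ repetitions, which is wrong with probability at most $s^{-7}$. (If there is no majority, we use an arbitrary response.) The balanced queries in line~\ref{line:query} are asked only once.

\begin{algorithm}[ht]
\caption{\Locate$(\Ts[Y],X)$}\label{alg:locate}
\begin{algorithmic}[1]
\STATE Let $\mu$ be uniform on $V^X$, let $A\leftarrow X$, and let all traces be empty.
\WHILE{$|A|\ge 2N_0$}\label{line:phase}
 \STATE Let $G$ be the graph on $A$ with no edges.
 \WHILE{at least $N_0$ elements of $A$ have degree less than $2s^3$ in $G$}
  \STATE Among them, choose a balanced triple $(x,y,z)$ of pairwise nonadjacent elements.
  \STATE Query $(x,y,z)$, and let $o$ be the response.\label{line:query}
  \STATE Multiply each $\mu(\theta)$ by $W(o\mid\theta_x,\theta_y,\theta_z)$, and renormalize.
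  \STATE Add the triangle $xyz$ to $G$.
 \ENDWHILE
 \FOR{each $x\in A$ in turn}
  \STATE Let $P_x$ be the set of pivots on the current traces of all elements within distance $2$ of $x$ in $G$.
  \STATE Deduce the responses for $x$ with all pivots in $P_x$, using Lemma~\ref{lem:pivots}.\label{line:deduce}
  \STATE Extend the trace of $x$ for as long as its next pivot lies in $P_x$.
  \STATE Extend it by $s^2$ further pivot queries, or until it is complete.\label{line:advance}
 \ENDFOR
 \STATE Remove from $A$ all elements with complete traces.
\ENDWHILE
\STATE Complete the remaining traces, and return the positions at which the traces end.\label{line:finish}
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:batch}]
The required triples exist by Lemma~\ref{lem:balanced} and can be found by exhaustive search, which gives the running time. Call an iteration of the loop in line~\ref{line:phase} a \emph{phase}. Let $Q$ be the total number of balanced queries, and let $\Sigma$ be the sum of $|A|$ over all phases.

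In a phase, each element takes part in at most $s^3$ balanced queries, and at least $|A|/2$ elements take part in exactly $s^3$. Each element stays for at most $s^2$ phases, because of line~\ref{line:advance}. Hence
\begin{equation}\label{eq:sigma}
\Sigma\le 6Q/s^3\qquad\text{and}\qquad Q\le Ns^5.
\end{equation}

\emph{Pivot queries.} Since $|P_x|=O(s^{10})$, line~\ref{line:deduce} takes $O(\log s)$ pivot queries. By~\eqref{eq:sigma}, the total number of pivot queries is at most
\begin{equation}\label{eq:pivotcost}
\Sigma\,(s^2+O(\log s))+2N_0s^4=O(Q/s+Ns^3).
\end{equation}
At most $3s^4$ of them are for any one element. Call an element \emph{corrupt} if one of its votes is ever wrong. This has probability at most $3s^4\cdot s^{-7}\le s^{-2}$, and all other elements receive their correct positions. The number of queries is also always $O(Ns^5)$. Let $R$ be the number of corrupt elements, so that $\E R\le N/s^2$, and $R=0$ without noise.

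\emph{Ties.} Fix a phase and an element $x\in A$. Consider the neighbors of $x$ in $G$ that have the same true position as $x$, are not corrupt, and are not removed in this phase. Let them be $y_1,\dots,y_r$, in the order in which they are processed. Their traces are prefixes of the same path in the search tree. Since $y_i$ and $y_{i+1}$ are within distance $2$, the set $P_{y_{i+1}}$ contains all pivots on the trace of $y_i$. So the trace of $y_{i+1}$ ends up at least $s^2$ longer than that of $y_i$. It follows that $r\le s^2$.

Each tied query contains two elements $x,y$ with the same true position, and no pair occurs in two balanced queries of one phase. By the previous paragraph, at most $s^2\Sigma$ tied queries have such a pair in which $y$ is neither corrupt nor removed in that phase. An element takes part in at most $s^3$ balanced queries in the phase of its removal, and in at most $s^5$ overall. Thus the number $Q_0$ of tied balanced queries satisfies
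\begin{equation}\label{eq:ties}
Q_0\le s^2\Sigma+s^3N+s^5R\le 6Q/s+s^3N+s^5R.
\end{equation}

\emph{Balanced queries.} The quantity $\ln\mu(\theta^*)$ is initially at least $-N\ln m$, and it is never positive. Because the triple is balanced, each query changes it by at least
\[
\ln\big(3W(o\mid\theta^*_x,\theta^*_y,\theta^*_z)\big)-1/s.
\]
For a tied query, the logarithm is $0$. For an untied query, its expectation given the past is at least $p\ln(3p)+(1-p)\ln\frac{3(1-p)}{2}=C_p$. Without noise, it always equals $C_1=\ln3$. Since $Q$ is bounded, summing over the queries gives
\[
C_p\,\E[Q-Q_0]-\E[Q]/s\le N\ln m=N(s^4+1)\ln2.
\]
Substituting~\eqref{eq:ties} yields $\E[Q]\le(1+O(1/s))Ns^4\ln2/C_p$. Without noise, this holds with no expectation. Adding~\eqref{eq:pivotcost}, multiplied by $O(\log s)$ in the noisy case, completes the proof.
\end{proof}

\section{A Deterministic Algorithm without Noise}\label{sec:clean}

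\begin{theorem}\label{thm:clean}
When all responses are correct, a deterministic algorithm learns $\Ts$ using at most $n\log_3n+O(n\log^{6/7}n)$ queries. A deterministic polynomial-time algorithm does so using at most $(1+o(1))\,n\log_3n$ queries.
\end{theorem}

Every deterministic algorithm needs $n\log_3n-O(n)$ queries, since there are $(2n-3)!!$ trees~\cite{EK}. So the leading constant is optimal.

Algorithm~\ref{alg:extend} adds a set $X$ of new elements to a known tree. It locates them in a small skeleton of the tree and recurses on each position. The elements are added in chunks, and the skeleton is chosen afresh for each chunk. This keeps the subproblems small even if all new elements land in the same place. Assume that $N\le n$, and set
\[
L=\lceil\log_kn\rceil,\qquad J=\lfloor\log_m(n/N)\rfloor\le L,\qquad b_j=k^{L-j}.
\]
The initial call has $j=0$, with one element in $Z$ and all others in $X$.

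\begin{algorithm}[ht]
\caption{\Extend$(j,\Ts[Z],X)$}\label{alg:extend}
\begin{algorithmic}[1]
\IF{$j=J$}
 \STATE Insert the elements of $X$ one by one, using binary search.\label{line:base}
\ELSE
 \STATE Split $X$ into $\lceil|X|/b_{j+1}\rceil$ chunks of size at most $b_{j+1}$.
 \FOR{each chunk $X'$}
  \STATE Let $Y$ consist of every $b_{j+1}$-th leaf of $\Ts[Z]$.
  \STATE Find the positions of the elements of $X'$ with respect to $Y$. Use \Locate{} on batches of size $N$, and binary search on the fewer than $N$ leftover elements.
  \FOR{each position $v$ whose set $X'_v$ of elements from $X'$ is nonempty}
   \STATE Call \Extend$(j+1,\Ts[Z_v\cup\{a_v\}],X'_v)$.
  \ENDFOR
  \STATE Assemble $\Ts[Z\cup X']$ by Proposition~\ref{prop:positions}(b), and let $Z\leftarrow Z\cup X'$.
 \ENDFOR
\ENDIF
\RETURN the resulting tree.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:clean}]
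Every call at depth $j$ starts with $|Z|\le2b_j$ and $|X|\le b_j$, by induction and Proposition~\ref{prop:positions}(d). During the call, $|Z|\le3b_j$. Hence $|Y|\le3k\le2^{s^4}$, so Lemma~\ref{lem:batch} applies, and each chunk causes at most $6k$ recursive calls. Correctness follows from Proposition~\ref{prop:positions}(b). There are three kinds of queries to count.

Each element belongs to at most $J$ batches, and $Js^4\le\log_2n$. So the calls to \Locate{} use at most $(1+O(1/s))\,n\log_3n$ queries in total.

Next, let $c_j$ be the number of chunks at depth $j$. Then $c_0\le k$, and
\[
c_j\le n/b_{j+1}+6kc_{j-1}\le k^{j+1}+6kc_{j-1}.
\]
By induction, $c_j\le m^{j+1}$. The leftover elements therefore cost at most $Ns^4\sum_{j<J}m^{j+1}\le2ns^4$ queries.

Finally, line~\ref{line:base} uses at most $\log_2b_J+3$ queries per element. Since $\log_2k=s^4-2$ and $\log_2m=s^4+1$,
\[
\log_2b_J=(L-J)(s^4-2)\le\log_2n-\Big(1-\frac3{s^4}\Big)\log_2\frac nN+2s^4=O\Big(s^6+\frac{\log n}{s^4}\Big).
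\]

The total is $n\log_3n+O(n(\log n)/s+ns^6)$. The first claim follows with $s=\lfloor(\ln n)^{1/7}\rfloor$. For the second, take $s=\lfloor(\ln\ln n)^{1/7}\rfloor$. Then $N=(\ln n)^{o(1)}$ and $m^N=n^{o(1)}$, so the running time is polynomial.
\end{proof}

\section{Optimal Bounds with Noisy Feedback}\label{sec:noisy}

We now fix $p\in(\frac12,1)$ and let $0<\delta\le\frac12$. All asymptotic notation refers to $n\to\infty$ and is uniform in $\delta$. We abbreviate $H=\ln(n/\delta)$ and $\lambda=\ln\frac p{1-p}$, so that $D_p=(2p-1)\lambda$.

\begin{theorem}\label{thm:noisy}
A randomized algorithm learns $\Ts$ with probability at least $1-\delta$ and never uses more than $(1+o(1))B(n,\delta)$ queries. Its running time is polynomial in $n$ and $\log(1/\delta)$.
\end{theorem}

The matching lower bound is proved in Appendix~\ref{sec:lower}.

\begin{theorem}\label{thm:lower}
Consider a randomized algorithm that learns $\Ts$ with probability at least $1-\delta$ for every tree and adversary. For some tree and adversary, it uses at least $(1-o(1))(1-\delta)B(n,\delta)$ queries in expectation. If it never uses more than $M$ queries, then $M\ge(1-o(1))B(n,\delta)$.
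\end{theorem}

The bound on the expectation is also attained: give up at once with probability $\delta-\delta/\ln n$, and otherwise run the algorithm of Theorem~\ref{thm:noisy} with error probability $\delta/\ln n$.

The two terms of $B(n,\delta)$ come from the following two lemmas. For the rest of this section, $s=\lfloor(\ln\ln n)^{1/7}\rfloor$, so $k$ and $N$ are both $(\ln n)^{o(1)}$.

\begin{lemma}\label{lem:rough}
There is a number $\ell=\ell(n,\delta)\le n^{2/3}$ with $\ln\ell=o(H)$, and an algorithm that does the following with probability at least $1-\delta/2$. It uses at most $(1+o(1))\,n\ln n/C_p+o(nH)$ queries. It returns a set $Y$ of $o(n)$ elements, the tree $\Ts[Y]$, and disjoint \emph{buckets} $X_v\subseteq\XX\setminus Y$ of size at most $\ell$, one for each position $v$. All but $o(n)$ elements lie in the bucket of their true position.
\end{lemma}

\begin{lemma}\label{lem:verify}
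Let $\ell$ be as in Lemma~\ref{lem:rough}. Suppose that we are given at most $n$ sets of elements, each of size at most $\ell+3$, whose sizes sum to at most $(1+o(1))n$. There is an algorithm that, with probability at least $1-\delta/4$, learns the trees induced by all these sets using at most $(1+o(1))\,nH/D_p$ queries.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:noisy}]
Apply Lemma~\ref{lem:rough}. Add to each bucket $X_v$ the anchors of $v$, and apply Lemma~\ref{lem:verify} to these sets. By Proposition~\ref{prop:positions}(c), the resulting trees show which elements of $X_v$ are really at $v$. By part (b), we obtain the tree induced by $Y$ and all correctly placed elements.

Insert the remaining $o(n)$ elements using Theorem~\ref{thm:EK}, each with error probability $\delta/(4n)$. This takes $o(nH)$ queries. With probability at least $1-\delta$, the output is correct and the total is at most $(1+o(1))B(n,\delta)$. We abort any run that is about to exceed this budget.
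\end{proof}

\subsection{Distributing the Elements into Buckets}

\begin{proof}[Proof of Lemma~\ref{lem:rough}]
We distinguish two cases. In each, we exclude a constant number of events, each of probability at most $e^{-H}=\delta/n$.

\medskip\noindent\emph{Case 1: $H\le\ln^2n$.}
Let $J$ now be the largest integer with $k^J\le n/(sN)$. Let $Y$ be a uniformly random set of $k^J$ elements, and let $\ell=4\lceil2Hn/|Y|\rceil=O(\ln^3n)$. Fix a drawing of $\Ts$. The probability that some interval of $\ell/4$ leaves misses $Y$ is at most $ne^{-2H}\le\delta/n$. Otherwise, by Proposition~\ref{prop:positions}(d), at most $\ell/2$ elements are at any one position. Learn $\Ts[Y]$ by Theorem~\ref{thm:EK} with error probability $\delta/n$, using $o(nH)$ queries.

For $0\le j\le J$, let $Y_j$ consist of every $k^{J-j}$-th leaf of $\Ts[Y]$. These sets are nested, and $|Y_j|=k^j$. Call the positions with respect to $Y_j$ the \emph{regions of level $j$}. Each region of level $j+1$ lies in a unique region of level $j$, so the regions form a rooted tree of depth $J$.

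For a region $v$ of level $j<J$, let $Y^v$ consist of the anchors of $v$ and the elements of $Y_{j+1}\setminus Y_j$ at $v$. Then $|Y^v|\le2k+1\le2^{s^4}$. By Proposition~\ref{prop:positions}(b) and (c), the position of an element with respect to $Y^v$ tells whether it lies in $v$ and, if so, in which child of $v$.

Place all elements of $\XX\setminus Y$ in the root region. While some region $v$ of level less than $J$ holds at least $N$ elements, run \Locate{} on $N$ of them with the tree $\Ts[Y^v]$. Move each of these elements to the indicated child of $v$, or to the parent of $v$ if it is reported to lie outside $v$. Stop in any case after $\lfloor2nJ/N\rfloor$ batches.

Call a move \emph{wrong} if the true position would have led to a different move. Let $t_j$ be the number of moves from level $j$, let $w_j$ be the number of wrong ones, and let $u_j$ be the number of upward ones. These counts are $0$ for $j\notin\{0,\dots,J-1\}$. Let $q=(1+o(1))Ns^4\ln2/C_p$ be the bound on the expected cost of a batch in Lemma~\ref{lem:batch}(b).

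By that lemma, each $w_j-t_j/s^2$ evolves as a supermartingale over the batches. So does the number of queries minus $q$ times the number of batches. All increments are $O(Ns^5)$. By Azuma's inequality, except with probability $\exp(-n^{1-o(1)})\le\delta/n$, all these quantities end up at most $n/s^2$. In particular,
\begin{equation}\label{eq:wrong}
w_j\le(t_j+n)/s^2\qquad\text{for all } j.
\end{equation}

A correct upward move leaves a region that does not contain the element. The element must have last entered that region from above by a wrong move, so $u_j\le w_j+w_{j-1}$. Moreover, each element crosses between levels $j$ and $j+1$ alternately downward and upward. So there are at most $n+u_{j+1}$ downward moves from level $j$, and
\[
t_j\le n+u_j+u_{j+1}\le n+w_{j-1}+2w_j+w_{j+1}.
\]
With~\eqref{eq:wrong}, the maximum $t$ of the $t_j$ satisfies $t\le n+4(t+n)/s^2$, so $t\le(1+o(1))n$. Thus there are at most $(1+o(1))nJ/N$ batches, and the limit on their number is not reached. Since $J(s^4-2)\ln2\le\ln n$, they use at most $(1+o(1))\,n\ln n/C_p$ queries.

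There are at most $k^J$ regions of level less than $J$, so at most $Nk^J\le n/s$ elements are left in them. A correct move never enters a region of level $J$ that does not contain the element. Hence at most $w_{J-1}=o(n)$ elements end up in the wrong region of level $J$. We take the contents of the regions of level $J$ as the buckets, and we empty every bucket that has more than $\ell$ elements. More than half of the elements of such a bucket are misplaced, so this discards only $o(n)$ elements.

\medskip\noindent\emph{Case 2: $H>\ln^2n$.}
Here, a random sample would fail too often, so we use regular sampling~\cite{SS}. Split $\XX$ into at most $\lceil\sqrt n\rceil$ groups of size at most $\lceil\sqrt n\rceil$. Learn the tree of each group by Theorem~\ref{thm:EK} with error probability $e^{-H/s}$. Let $Y$ consist of every $s$-th leaf of each of these trees, so that $|Y|=o(n)$. Learn $\Ts[Y]$ with error probability $\delta/n$. Then find the position of each other element with error probability $e^{-H/s}$, and put it into that bucket. The total cost is $O(n\ln n+nH/s+|Y|H)=o(nH)$.

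The probability that at least $2s$ groups are learned incorrectly is at most $n^{2s}e^{-2H}\le e^{-H}$. The same bound applies to the probability that at least $2s$ elements are misplaced. By Proposition~\ref{prop:positions}(d), a correctly learned group has at most $2s$ elements at any one position. So every bucket has size at most $\ell=5s\lceil\sqrt n\rceil$.
\end{proof}

\subsection{Verifying the Buckets}

A candidate tree can be checked with one triple per internal edge. This is due to Steel~\cite{Steel}, and we include a proof.

\begin{lemma}\label{lem:steel}
For every binary tree $\T$ on $b\ge3$ elements, one can compute $b-2$ triples such that no other binary tree $\T'$ gives the same responses to all of them.
\end{lemma}

\begin{proof}
Let $\rho(v)$ be the leftmost leaf below $v$ in $\T$. For each internal node $v$ other than the root, with children $v_1,v_2$ and sibling $v'$, take the triple $\{\rho(v_1),\rho(v_2),\rho(v')\}$. Suppose that $\T'$ agrees with $\T$ on these triples. For internal $v$, let $\phi(v)$ be the lowest common ancestor of $\rho(v_1)$ and $\rho(v_2)$ in $\T'$. For a leaf $v$, let $\phi(v)=v$.

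Let $u$ have children $v$ and $v'$. The triples of $v$ and $v'$ (where they exist) show that $\phi(v)$ and $\phi(v')$ lie strictly below $\phi(u)$. They lie on different sides of $\phi(u)$, because $\rho(v)$ and $\rho(v')$ do. So $\phi$ preserves strict ancestry and the lowest common ancestors of leaves. Hence $\T'=\T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:verify}]
Sets with at most two elements need no queries. Let
\[
\eta=\frac{e^{-H/s}}{30s\ell},\qquad
h=\Big\lceil\frac{H+\ln s}{\lambda}\Big\rceil,\qquad
h'=\Big\lceil\frac{\ln((\ell+1)/\eta)}{\lambda}\Big\rceil=o(H).
\]
For each set, we make \emph{attempts} until one is accepted. An attempt first learns a candidate tree by Theorem~\ref{thm:EK} with error probability $\eta$. It then runs a sequential test~\cite{Wald} on each triple from Lemma~\ref{lem:steel}. The test queries the triple repeatedly and keeps a counter that starts at $0$. The counter goes up by $1$ when the response agrees with the candidate, and down by $1$ otherwise. The test passes when the counter reaches $h$ and fails when it reaches $-h'$. The attempt is accepted if all its tests pass.

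If the candidate is right about the triple, then $e^{-\lambda\cdot\text{counter}}$ is a supermartingale, so the test fails with probability at most $e^{-\lambda h'}$. If the candidate is wrong about it, then $e^{\lambda\cdot\text{counter}}$ is a supermartingale, so the test passes with probability at most $e^{-\lambda h}$. By Lemma~\ref{lem:steel}, the probability that one of the first $2n$ attempts accepts a wrong candidate is at most $2ne^{-\lambda h}\le2\delta/s$.

Call an attempt \emph{bad} if its candidate is wrong or is rejected. Given the past, this has probability at most $2\eta$. Let $r=\lceil n/(s\ell)\rceil\ge s$. The probability that at least $r$ of the first $2n$ attempts are bad is at most
\[
\binom{2n}{r}(2\eta)^r\le(4es\ell\eta)^r\le e^{-rH/s}\le e^{-H}.
\]
Otherwise, there are fewer than $n+r\le2n$ attempts. The sizes of their sets sum to at most
\[
n'=(1+o(1))n+r(\ell+3)=(1+o(1))n,
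\]
and we may take $n'\ge n$. The candidates then cost $O(n\ln(\ell/\eta))=o(nH)$ queries, and there are at most $n'$ tests.

Define the \emph{score} of a sequence of responses as the number of correct ones minus the number of incorrect ones. Within a test, the score equals the counter if the candidate is right about the triple. Otherwise, it is at most the negative of the counter. In both cases, it never exceeds $h$, so the total score of all tests never exceeds $n'h$.

Now let $M=\lceil(n'h+1)/(2p-1-1/s)\rceil$. By Azuma's inequality, the probability that the tests make $M$ queries and that these have score at most $n'h$ is at most $e^{-M/(2s^2)}\le e^{-H}$. Otherwise, the tests make fewer than $M=(1+o(1))\,nH/D_p$ queries. The total failure probability is at most $2\delta/s+2\delta/n\le\delta/4$.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}

We determined the number of ordinal queries needed to learn a binary hierarchy, up to a factor of $1+o(1)$, both with and without noise. Theorem~\ref{thm:clean} also settles the constant for learning an unrooted binary tree from noiseless quartet queries. Including one fixed leaf in every quartet turns quartets into ordinal queries, and the counting bound still applies.

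The second-order term remains open. Without noise, it lies between $-O(n)$ and $O(n\log^{6/7}n)$, and we do not know whether $n\log_3n+O(n)$ queries suffice. Our batches are also far too large for practical use, so a simple algorithm that beats $n\log_2n$ for moderate $n$ would be valuable. Finally, our algorithm for the noisy model draws a random sample. Gu and Xu~\cite{GX} have a deterministic algorithm for sorting with random noise, and it is natural to ask for one here, where the noise is adversarial.

\appendix

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

\begin{restated}
Consider a randomized algorithm that learns $\Ts$ with probability at least $1-\delta$ for every tree and adversary. For some tree and adversary, it uses at least $(1-o(1))(1-\delta)B(n,\delta)$ queries in expectation. If it never uses more than $M$ queries, then $M\ge(1-o(1))B(n,\delta)$.
\end{restated}

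\begin{proof}
Write $B=B(n,\delta)$. We construct a random tree and an adversary. Let $Q$ be the number of queries, and let $\CC$ be the event that the output is correct, so $\Pr[\CC]\ge1-\delta\ge\frac12$. We may assume that $\E Q\le B$, since otherwise both claims hold. It then suffices to prove that
\begin{equation}\label{eq:goal}
\E[\one_\CC\,Q]\ge(1-o(1))\Pr[\CC]\,B.
\end{equation}
We will twice use the inequality
\begin{equation}\label{eq:tangent}
u\ge\tau-e^{\tau-u}\qquad\text{for all real } u,\tau.
\end{equation}
Probabilities of transcripts below are taken for fixed coins of the algorithm.

\medskip\noindent\emph{The tree.}
Let $g=\lceil\ln n\rceil$ and $r=\lfloor n/g\rfloor$. Label $gr$ of the elements by the pairs $(a,i)\in[g]\times[r]$, and call $a$ the \emph{rank}. Let $\pi_1$ be the identity on $[r]$, and let $\pi_2,\dots,\pi_g$ be independent uniform permutations of $[r]$. The number of choices for $\pi$ is $\Pi=(r!)^{g-1}$, and $\ln\Pi=(1-o(1))\,n\ln n$. \emph{Block} $j$ is the set $\{(a,\pi_a(j)):a\in[g]\}$.

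Independently for each block, let $\sigma_j$ take each of the values $2,\dots,g-1$ with probability $g^{-2}$, and the value $0$ otherwise. Order block $j$ by rank, except that ranks $\sigma_j$ and $\sigma_j+1$ are exchanged if $\sigma_j\ne0$. The subtree of the block is the one whose non-singleton clusters are the prefixes of this order. The outsider of a triple within a block is thus its last element in this order.

Finally, fix a binary tree with one leaf for each $j\in[r]$ and one for each unlabeled element. Substitute the subtree of block $j$ for leaf $j$, and call the result $\T(\pi,\sigma)$. Distinct pairs $(\pi,\sigma)$ give distinct trees, since block $j$ is the cluster of size $g$ that contains $(1,j)$.

\medskip\noindent\emph{The adversary.}
The adversary lies whenever it can, so each response is wrong with probability exactly $1-p$. Call a query \emph{local} if its three elements are in one block. To a nonlocal query, the adversary gives a uniformly random wrong response. The correct response to such a query does not depend on $\sigma$.

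For a local query in block $j$, let $a<a'$ be the two largest ranks. The correct outsider is one of these two, and the adversary names the other. If $a'=a+1$, we say that the query has \emph{type} $(j,a)$. The correct outsider has rank $a'$, unless the query has type $(j,\sigma_j)$. Let $Q_1$ and $Q_2$ be the numbers of local and nonlocal queries.

\medskip\noindent\emph{Local queries.}
For $j\in[r]$ and $2\le a\le g-1$, consider the queries of type $(j,a)$. Let $L_{j,a}$ be $\lambda$ times the difference between the number of responses naming rank $a+1$ and the number naming rank $a$. Let $I_j$ be the indicator of $\CC\cap\{\sigma_j=0\}$.

Changing $\sigma_j$ from $0$ to $a$ multiplies the probability of a transcript by $e^{-L_{j,a}}$, and it multiplies the probability of the tree by at least $g^{-2}$. So $g^{-2}\,\E[I_je^{-L_{j,a}}]$ is at most the probability of the following event: $\sigma_j=a$, and the algorithm outputs the tree obtained by resetting $\sigma_j$ to $0$. For different $(j,a)$, these events are disjoint, and all of them are errors. Hence
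\[
\sum_{j,a}\E[I_je^{-L_{j,a}}]\le g^2\delta.
\]
Applying~\eqref{eq:tangent} with $\tau=H-2\ln g$ gives
\[
\sum_{j,a}\E[I_jL_{j,a}]\ge\tau\, r(g-2)\Big(\Pr[\CC]-\frac1g\Big)-n=(1-o(1))\Pr[\CC]\,nH.
\]

If $\sigma_j=0$, then each query of type $(j,a)$ changes $L_{j,a}$ by $\pm\lambda$, with mean $D_p$. Therefore
\[
\sum_{j:\,\sigma_j=0}\ \sum_aL_{j,a}\le D_pQ_1+M_1,
\]
where $M_1$ is a sum of bounded martingale differences, at most one per query. Thus $\E|M_1|\le(\E M_1^2)^{1/2}=O(\sqrt B)$, and we obtain
\begin{equation}\label{eq:local}
D_p\,\E[\one_\CC\,Q_1]\ge(1-o(1))\Pr[\CC]\,nH-O(\sqrt B).
\end{equation}

\medskip\noindent\emph{Nonlocal queries.}
Let $\zeta$ assign to each labeled element the value $\sigma_j$ of its block. There are at most $g^n$ possible $\zeta$. Annotate each query in the transcript with a flag saying whether it is local. Call a query \emph{closed} if its three elements are connected to each other through earlier queries flagged as local, and \emph{open} otherwise. Closed queries are local. There are at most $n$ open local queries, since each of them merges connected components.

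We compare the true annotated transcript with that of a reference process $R_\zeta$, which depends on $\zeta$ but not on $\pi$. It runs the same algorithm. It flags every closed query as local, and every open query as local with probability $1/g$. It answers the queries flagged as nonlocal uniformly at random. It answers the queries flagged as local according to the true distribution for local queries, which depends only on the ranks and $\zeta$. (If the ranks and $\zeta$ rule out that the query is local, it answers arbitrarily.)

Let $\Lambda$ be the logarithm of the ratio between the probability of the observed annotated transcript given $(\pi,\sigma)$ and its probability under $R_\zeta$. A closed query contributes $0$ to $\Lambda$, and an open local query contributes $\ln g$. A nonlocal query contributes $-\ln(1-1/g)\le2/g$, plus a term that equals $\ln(3p)$ with probability $p$ and $\ln\frac{3(1-p)}2$ otherwise. This term has mean $C_p$. Hence
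\[
\Lambda\le n\ln g+(C_p+2/g)\,Q_2+M_2,
\]
where $\E|M_2|=O(\sqrt B)$ as before.

On the other hand, each pair $(\pi,\sigma)$ has probability at most $1/\Pi$, and the trees $\T(\pi,\sigma)$ are distinct. Grouping the pairs by their value of $\zeta$, we get
\[
\E[\one_\CC\,e^{-\Lambda}]\le\frac1\Pi\sum_{\pi,\sigma}\Pr\big[R_{\zeta(\pi,\sigma)}\text{ outputs }\T(\pi,\sigma)\big]\le\frac{g^n}{\Pi}.
\]
Applying~\eqref{eq:tangent} with $\tau=\ln\Pi-n\ln g=(1-o(1))\,n\ln n$ gives $\E[\one_\CC\,\Lambda]\ge\Pr[\CC]\,\tau-1$. Therefore
\begin{equation}\label{eq:nonlocal}
(C_p+2/g)\,\E[\one_\CC\,Q_2]\ge(1-o(1))\Pr[\CC]\,n\ln n-O(\sqrt B).
\end{equation}
Since $Q=Q_1+Q_2$ and $\sqrt B=o(B)$, inequalities~\eqref{eq:local} and~\eqref{eq:nonlocal} imply~\eqref{eq:goal}.
\end{proof}

\end{document}
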